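# Compression forces shocks in the one-dimensional relativistic Euler equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Athanasiou and Zhu proved, under assumptions on the pressure and the data, that the (1+1)-dimensional relativistic Euler equations have a global $C^1$ solution exactly when the data contain no compression. They asked whether the resulting singularity is always a discontinuity. We show that compression also excludes global continuous entropy solutions, global $BV$ solutions without jumps, and global bounded solutions that conserve all entropies. The obstruction occurs in every neighbourhood of every first singular point, with no nondegeneracy or smallness assumption. We also extend the dichotomy to general genuinely nonlinear pressure laws and prove the optimal density bound $c/(1+t)$. An explicit example shows that the dichotomy fails for linear pressure with far-field vacuum.

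## 1. Introduction

### 1.1 Setting

Let the speed of light be $1$, write the velocity as $u=\tanh\phi$, and put $H=\rho+P(\rho)$. The equations are
$$
\mathbf U_t+\mathbf F_x=0,\qquad
\mathbf U=\begin{pmatrix}H\cosh^2\phi-P\\ H\sinh\phi\cosh\phi\end{pmatrix},\quad
\mathbf F=\begin{pmatrix}H\sinh\phi\cosh\phi\\ H\sinh^2\phi+P\end{pmatrix}.\tag{1.1}
$$
Throughout we assume, for some $0<\rho^*\le\infty$:

**(H0)** $P\in C^3(0,\rho^*)$, $P(0+)=0$, $0<P'<1$, and $G:=HP''+2P'(1-P')>0$.

The last inequality is genuine nonlinearity. It does not require $P$ to be convex. Define $\sigma,\theta,h,n$ by
$$
\sigma=\sqrt{P'}=\tanh\theta,\qquad dh=\frac{\sigma\,d\rho}{H},\qquad d\log n=\frac{d\rho}{H}.
$$
The function $h$ maps $(0,\rho^*)$ onto an interval $(h_*,h^*)$. If $h_*$ is finite, we normalise $h_*=0$. The Riemann invariants and characteristic speeds are
$$
w=\phi+h,\qquad z=\phi-h,\qquad \lambda_\pm=\tanh(\phi\pm\theta).
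$$
The state $W=(w,z)$ ranges over $\mathcal S=\{2h_*<w-z<2h^*\}$. We also use the positive functions
$$
\nu=\frac{1+\theta_h}{2}=\frac{G}{4\sigma^2(1-\sigma^2)},\qquad
K=\Big(\frac{H}{\sinh2\theta}\Big)^{1/2},\qquad
\Gamma=\frac{\nu K}{\cosh(h-\theta)}.
$$

### 1.2 Previous results

**The dichotomy.** By the dichotomy we mean the statement, going back to Lax [14], that a global $C^1$ solution exists if and only if $w_0'\ge0$ and $z_0'\ge0$. For (1.1), the existence half is due to Ruan and Zhu [19]. Athanasiou and Zhu [4] proved the dichotomy for data bounded in $C^1$ with
$$
\inf(w_0-z_0)>0,\qquad \sup w_0-\inf z_0<2h^*.
$$
They treat $P=\kappa^2\rho^\gamma$ with $\gamma>1$, and strictly convex laws with finite $h_*$ that obey an upper bound on $P'''$. Athanasiou, Bayles-Rea and Zhu [3] allowed far-field vacuum for $P=\kappa^2\rho^\gamma$, keeping the other conditions on the data. The nonrelativistic counterparts are [9, 6].

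**The type of singularity.** Remark 3 of [4] states as an open problem whether the singularity is, in full generality, a discontinuity. Shocks have been constructed under nondegeneracy conditions at the blow-up point [16, 13]. For nonrelativistic flow, the first singularity has been described for generic data [7]. DiPerna [11] proved that solutions built by Glimm's scheme are Lipschitz in the interior of their set of continuity.

**The density.** The bound in [4] is $\rho\ge c(1+t)^{-4/(3-\gamma)}$ for $1<\gamma<3$. The optimal nonrelativistic rate is $(1+t)^{-1}$ [5].

### 1.3 New results

A *weak solution* in an open set is a distributional solution of (1.1) that locally takes values in compact subsets of $\mathcal S$. Functions equal almost everywhere are identified. An *entropy pair* is a pair of $C^2$ functions on an open subset of $\mathcal S$ with
$$
q_w=\lambda_+\eta_w,\qquad q_z=\lambda_-\eta_z.
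$$
The physical pair is $(\eta_*,q_*)=-n(\cosh\phi,\sinh\phi)$, and the *entropy inequality* is $\eta_*(W)_t+q_*(W)_x\le0$.

We call a weak solution in $\Omega$ **shock-free** if at least one of the following holds.

- **(a)** $W$ is continuous and satisfies the entropy inequality.
- **(b)** $W\in BV_{\rm loc}(\Omega)$, and its jump set has zero length.
- **(c)** On every open $O\Subset\Omega$, we have $\eta(W)_t+q(W)_x=0$ for all entropy pairs defined near the essential range of $W|_O$.

A *global weak solution* with data $W_0$ is a weak solution in $(0,\infty)\times\mathbb R$ that maps bounded sets into compact subsets of $\mathcal S$ and satisfies $W(t)\to W_0$ in $L^1_{\rm loc}$ as $t\downarrow0$. For a global solution, continuity in (a) is understood up to $t=0$.

We use one hypothesis at each end of the density range.

**(H1)** Either $h_*>-\infty$, or both $\inf w_0>-\infty$ and $\sup z_0<\infty$.

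**(H2)** Either $\liminf_{\rho\to\rho^*}\Gamma>0$, or $\sup w_0-\inf z_0<2h^*$.

The assumptions of the dichotomy theorems in [3, 4] imply (H1) and (H2), with $\rho^*=\sup\{\rho:P'(\rho)<1\}$.

**Theorem 1.** *Let $W_0\in C^1(\mathbb R;\mathcal S)$ and assume (H1) and (H2). The following are equivalent.*

*(i) $w_0'\ge0$ and $z_0'\ge0$ on $\mathbb R$.*

*(ii) There is a global $C^1$ solution.*

*(iii) There is a global shock-free weak solution.*

*Every global shock-free weak solution equals the $C^1$ solution. Hypotheses (H1) and (H2) are used only for (ii)$\Rightarrow$(i). They hold for all data if $P=\kappa^2\rho^\gamma$ with $\gamma>1$, and also if $P''\ge0$, $\sup P'<1$ and $h_*>-\infty$.*

The main novelty is (iii). The equivalence of (i) and (ii) is also more general than in [3, 4]. It needs neither convexity nor a condition on $P'''$. For polytropic gases it needs no uniform bound on the data at all.

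The next theorem locates the shock. Call $(T,x_*)$ a *first singular point* of a weak solution if $W$ is not $C^1$ near $(T,x_*)$, but is $C^1$ near every other sufficiently close point of the cone $\{|x-x_*|\le T-t\}$. A solution that is $C^1$ near $t=0$, but not everywhere, has such a point: minimise $t$ over the singular points in a backward light cone.

**Theorem 2.** *Assume only (H0), and let $W$ be a weak solution defined near a first singular point. In every neighbourhood of that point:*

1. *if $W$ satisfies the entropy inequality, then $W$ is not continuous;*
2. *if $W$ is $BV$, then its jump set has positive length;*
3. *some entropy is not conserved.*

This answers the question of [4] in the following sense. However degenerate the blow-up, every entropy continuation is discontinuous, and every $BV$ continuation contains shocks, arbitrarily close to the blow-up point. We do not construct the continuation or describe the shock curve.

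For the density bound, put
$$
A=\frac{w_x\cosh\theta}{n\cosh(\phi+\theta)},\qquad B=\frac{z_x\cosh\theta}{n\cosh(\phi-\theta)}.
$$

**Theorem 3.** *Assume only (H0). If $W$ is a $C^1$ solution on the backward light cone of $(t,x)$, with base $I=[x-t,x+t]$, then*
$$
\frac1{n(t,x)}\le\max_I\frac1{n_0}+t\max_I\max\{A_0,B_0,0\}.\tag{1.2}
$$
*In particular, suppose that $h_*>-\infty$, that $W_0'$ is bounded, and that $W_0$ takes values in a compact subset of $\mathcal S$, as in [4]. Then $\rho\ge c/(1+t)$ as long as the solution is $C^1$. This rate is optimal for $P=\kappa^2\rho^\gamma$, for every $\gamma>1$.*

Finally, (H1) cannot be dropped.

**Theorem 4.** *Let $P=\sigma^2\rho$ with $0<\sigma<1$. There is a positive $\rho_0$, bounded in $C^1(\mathbb R)$, such that the data $(\rho_0,u_0\equiv0)$ have $w_0'(x)<0$ for all $x>0$ and generate a global $C^1$ solution.*

**Sources of the methods.** Section 3 uses Lax's Riccati equation [14] and a relativistic version of Geng Chen's invariant region for gradients [5]. Section 4 uses one-sided entropies in the spirit of Lax [15] and Perthame–Tzavaras [18]. It is a local, quantitative form of the Liouville theorem of Ancona, Marconi and Talamini [2], and shares the idea that entropy densities with disjoint supports cannot cross. Section 5 uses the relative entropy of Dafermos [10] and DiPerna [12], with weights and shifts as in Chen–Krupa–Vasseur [8]. Their front-tracking approximation is replaced here by a smooth auxiliary system, so no hypothesis on shock curves is needed.

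## 2. Preliminaries

Write $c_\pm=\cosh(\phi\pm\theta)$ and $\mu=H/n$. We have $\partial_w=\frac12(\partial_\phi+\partial_h)$, $\partial_z=\frac12(\partial_\phi-\partial_h)$, and
$$
H_h=2H\coth2\theta,\quad (\rho-P)_h=2K^2,\quad (\log n)_h=\coth\theta,\quad (\log\mu)_h=\tanh\theta.
$$
The entries of $\mathbf U$ and $\mathbf F$ are $\frac12H\cosh2\phi\pm\frac12(\rho-P)$ and $\frac12H\sinh2\phi$. Differentiating them gives
$$
\mathbf U_w=K^2c_+^2(1,\lambda_+),\quad \mathbf U_z=-K^2c_-^2(1,\lambda_-),\quad
\mathbf F_w=\lambda_+\mathbf U_w,\quad \mathbf F_z=\lambda_-\mathbf U_z.\tag{2.1}
$$
Thus, for locally Lipschitz $W$, system (1.1) is equivalent to
$$
w_t+\lambda_+w_x=0,\qquad z_t+\lambda_-z_x=0.\tag{2.2}
$$
Also $\partial_w\lambda_+=\nu/c_+^2>0$ and $\lambda_+-\lambda_-=\sinh2\theta/(c_+c_-)>0$. The symmetry $(x,w,z)\mapsto(-x,-z,-w)$ exchanges the two families.

The map $W\mapsto\mathbf U=(E,m)$ is injective. Indeed, $m^2=(E-\rho)(E+P(\rho))$, the right side is strictly decreasing in $\rho\le E$, and $u=m/(E+P)$. By (2.1), the map is therefore bi-Lipschitz on compact sets.

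Let $\beta=\mu^{-1}(-\cosh\phi,\sinh\phi)$. Direct differentiation gives $d\eta_*=\beta\cdot d\mathbf U$, $dq_*=\beta\cdot d\mathbf F$, and
$$
\beta_w=\frac{c_-(-\lambda_-,1)}{2\mu\cosh\theta},\qquad
\beta_z=\frac{c_+(-\lambda_+,1)}{2\mu\cosh\theta}.
$$
Consequently
$$
\beta_w\cdot\mathbf U_z=\beta_z\cdot\mathbf U_w=0,\qquad
e_+:=\beta_w\cdot\mathbf U_w>0,\qquad e_-:=\beta_z\cdot\mathbf U_z>0.\tag{2.3}
$$

A *triangle* is a set $D=\{t\ge t_0,\ |x-x_0|\le r-(t-t_0)\}$. We write $D^\circ$ for $D$ without its two slanted sides. Since $|\lambda_\pm|<1$, characteristics traced backward from a point of $D$ stay in $D$ until they reach the base. We use two standard facts.

**(L) Local existence** [17]. $C^1$ data on the base give a $C^1$ solution on $D\cap\{t\le t_0+\tau\}$. Here $\tau>0$ depends only on a compact subset of $\mathcal S$ containing the data and on a bound for their derivative. So the solution continues while its values stay in a compact subset of $\mathcal S$ and $W_x$ stays bounded.

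**(U) Uniqueness.** On a possibly truncated triangle, let $\bar W$ be a $C^1$ solution. Let $W$ be a continuous solution with the same data, Lipschitz on $\{t\ge t_0+\tau\}$ for each $\tau>0$. Then $W=\bar W$.

To see (U), note that along the $\lambda_+$-characteristics of $W$,
$$
\tfrac{d}{dt}(w-\bar w)=(\lambda_+(\bar W)-\lambda_+(W))\bar w_x,
$$
and similarly for $z$. Apply Gronwall's inequality to $\sup_x|W-\bar W|$ from time $t_0+\tau$, and let $\tau\to0$.

## 3. Classical solutions

Let $W$ be a $C^1$ solution. Put
$$
L_\pm=c_\pm(\partial_t+\lambda_\pm\partial_x),\quad
L_0=\cosh\phi\,\partial_t+\sinh\phi\,\partial_x,\quad a=\frac{w_x}{c_+},\quad b=\frac{z_x}{c_-}.
$$
By (2.2), $L_+z=b\sinh2\theta$ and $L_+h=-\frac12b\sinh2\theta$.

If $X(t,y)$ is the flow of $\lambda_+$, then $w_x(t,X)X_y=w_0'(y)$. Hence $w_x$ keeps its sign and is differentiable along this flow, with $L_+w_x=-c_+(\lambda_+)_xw_x$. Now use
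$$
d(\phi+\theta)=\nu\,dw+(1-\nu)\,dz,\qquad c_-=c_+\cosh2\theta-\sinh(\phi+\theta)\sinh2\theta
$$
to obtain
$$
L_+a=-\nu a^2-(1-\nu)\,ab\cosh2\theta.
$$
The formula for $L_+h$ gives
$$
L_+\log K=-(1-\nu)\,b\cosh2\theta,\qquad
L_+\log\frac{n}{\cosh\theta}=-\nu b-(1-\nu)\,b\cosh2\theta.
$$
Combining these identities, and using the symmetry for $B$, we find
$$
L_+(K/a)=\nu K\quad\text{where }a\ne0,\tag{3.1}
$$
$$
L_+A=\nu a\,(B-A),\qquad L_-B=\nu b\,(A-B).\tag{3.2}
$$
Finally, $L_0w=-a\sinh\theta$ and $L_0z=b\sinh\theta$, so
$$
L_0(1/n)=\tfrac12(A+B).\tag{3.3}
$$

### Proof of Theorem 3

Work on a possibly truncated triangle, and let $M$ be the maximum of $A$, $B$ and $0$ on its base. We claim that
$$
A\le M,\qquad B\le M.\tag{3.4}
$$
Otherwise $\max\{A,B\}$ reaches some $M'>M$ at a first time, say with $A=M'$. On the $\lambda_+$-characteristic leading to that point we have $a>0$ and $B\le M'$. Thus $L_+(M'-A)\ge-\nu a(M'-A)$. By Gronwall's inequality $M'-A$ stays positive, a contradiction.

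Integrating (3.3) along a particle path, and using $\cosh\phi\ge1$, gives (1.2).

If $h_*>-\infty$, then $\mu$ has a positive lower bound, because $0<(\log\mu)_h<1$. Since $P\le\rho$, we get $\rho\ge H/2=n\mu/2\ge cn$. This proves the bound on $\rho$.

For optimality, let $P=\kappa^2\rho^\gamma$ and $0<3\varepsilon<h^*$. Take $h_0\equiv\varepsilon$ and a smooth nondecreasing $\phi_0$ equal to $\pm2\varepsilon$ for $\pm x\ge1$. These data satisfy the assumptions of [4]. The solution is global by the implication (i)$\Rightarrow$(ii) proved below.

The $\lambda_+$-characteristic $\chi_+$ from $-1$ carries $w=-\varepsilon$. The $\lambda_-$-characteristic $\chi_-$ from $1$ carries $z=\varepsilon$. They never meet, since $w>z$ everywhere. Conservation of $\eta_*$ gives
$$
\frac{d}{dt}\int_{\chi_+}^{\chi_-}n\cosh\phi\,dx
=-\frac{n\sinh\theta}{c_+}\Big|_{\chi_+}-\frac{n\sinh\theta}{c_-}\Big|_{\chi_-}.
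$$
Since $a,b\ge0$, the function $h$ is nonincreasing on both curves. Its limits must be $0$, because the integral stays positive. Hence $\dot\chi_\pm\to\mp\tanh\varepsilon$, and the interval between the curves grows linearly. The integral is bounded, so $\inf_x n\le C/t$ for large $t$. As $\rho\le\mu n\le Cn$, the rate is optimal. ∎

### Proof that (i) implies (ii)

On a triangle based at $t=0$, we have $0\le A,B\le M$ as long as the solution exists. By (3.3), $n$ does not exceed its initial maximum. By (1.2), it has a positive lower bound. Moreover $n\to0$ as $\rho\to0$, since $H\le2\rho$. So $\rho$ stays in a compact subinterval of $(0,\rho^*)$.

The invariants $w,z$ are bounded by (2.2), and the bounds on $A,B$ then bound $W_x$. By (L) the solution exists on the whole triangle. By (U) these solutions patch together to a global one. ∎

### Proof that (ii) implies (i)

By symmetry it suffices to exclude $w_0'(x_0)<0$. Let $\chi$ be the $\lambda_+$-characteristic from such an $x_0$. At each point of $\chi$,
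$$
2h=w_0(x_0)-z_0(y),
$$
where $y\ge x_0$ is the foot of the $\lambda_-$-characteristic through that point.

We first show $\inf_\chi h>h_*$. If $h_*=-\infty$, this follows from (H1). If $h_*=0$, choose $x_1>x_0$ with $w_0'<0$ on $[x_0,x_1]$. There are two cases.

- If $y\le x_1$, then $h\ge h_0(y)\ge\min_{[x_0,x_1]}h_0>0$.
- If $y>x_1$, the characteristic from $y$ has crossed the $\lambda_+$-characteristic from $x_1$. At the crossing $w>z$, so $z_0(y)<w_0(x_1)$. Hence $2h>w_0(x_0)-w_0(x_1)>0$.

Either alternative in (H2) now gives $\Gamma\ge\Gamma_0>0$ on $\chi$. Since $c_+=\cosh(w-h+\theta)\le e^{|w|}\cosh(h-\theta)$, equation (3.1) yields
$$
\frac{d}{dt}\frac Ka\ge e^{-|w_0(x_0)|}\Gamma_0\quad\text{along }\chi.
$$
This is impossible for all time, because $K/a$ stays negative. ∎

### The two classes of pressure laws in Theorem 1

For $P=\kappa^2\rho^\gamma$, with $P'(\rho^*)=1$, both $h_*$ and $h^*$ are finite. As $\rho\to\rho^*$, we have $\theta\to\infty$ and $G$ has a positive limit. So $\nu\asymp e^{2\theta}$, $K\asymp e^{-\theta}$ and $\cosh(h-\theta)\asymp e^\theta$. Hence $\Gamma\asymp1$.

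If $P''\ge0$ and $\sup P'<1$, then $\nu\ge\frac12$, $\theta$ is bounded, and $(\log H)_h\ge2$. Near $\rho^*$ we therefore have $K\ge ce^h$ and $\cosh(h-\theta)\le Ce^h$. Again $\liminf\Gamma>0$.

## 4. Solutions that conserve all entropies are Lipschitz

Fix a compact set $\mathcal K\subset\mathcal S$. In this section, constants $c,C>0$ depend only on $\mathcal K$ and $P$.

Choose a square $\mathcal R=[-R,R]^2$ containing $\mathcal K$ in its interior. Cut off $\theta_h$ just outside a compact interval whose interior contains the $h$-values of $\mathcal K$. This gives a $C^2$ function $\theta$ on $\mathbb R$ with $\theta>0$ and $\theta_h>-1$. The resulting speeds agree with the true ones near $\mathcal K$, and on $\mathcal R$ they satisfy
$$
|\lambda_\pm|\le1-c,\qquad \ell:=\lambda_+-\lambda_-\ge c,\qquad \partial_w\lambda_+\ge c.
$$

**Lemma 5.** *There is $N_0$ with the following property. Let $N\ge N_0$ and $|k|<R$, and let $0\le p\in C^2[-R,R]$ satisfy $|\int_k^wp|\le p(w)/N$ for all $w$. Then there is an entropy pair on $\mathcal R$ such that*
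$$
cp(w)\le\eta\le Cp(w),\qquad |q|\le\eta,\qquad |\lambda_+\eta-q|\le\frac CN\eta,
$$
$$
\lambda_+\eta-q=\int_k^w(\eta\,\partial_w\lambda_+)(w',z)\,dw'.\tag{4.1}
$$

*Proof.* Let $g=\exp(-\int_0^z\ell^{-1}\partial_z\lambda_+\,dz')$. A function $\eta$ has an entropy flux exactly when
$$
\ell\eta_{wz}+(\partial_z\lambda_+)\eta_w-(\partial_w\lambda_-)\eta_z=0.
$$
Solve this linear Goursat problem with $\eta(w,0)=p(w)$ and $\eta(k,z)=p(k)g(k,z)$. The coefficients are $C^1$ and the data are $C^2$, so successive approximation gives a $C^2$ solution on $\mathcal R$.

The function $\psi=\lambda_+\eta-q$ satisfies
$$
\psi_w=\eta\,\partial_w\lambda_+,\qquad \psi_z=\ell g\,(\eta/g)_z.
$$
It is therefore constant on $w=k$. Normalise $q$ so that this constant is zero, which gives (4.1).

Put $\Psi(w)=\max_z|\psi(w,z)|$. Integrating $(\eta/g)_z=\psi_z/(\ell g)$ by parts gives $|\eta-gp|\le C\Psi$. Then (4.1) gives $\Psi\le C|\int_k^w(p+\Psi)|$. By Gronwall's inequality,
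$$
|\eta-gp|+|\psi|\le C\Big|\int_k^wp\Big|\le \frac{Cp}{N}.
$$
The assertions follow when $N_0$ is large. ∎

**Proposition 6.** *Let $W$ be a weak solution satisfying (c) near $[-4r,4r]^2$, with values in $\mathcal K$. Then $W$ is Lipschitz on $(-r,r)^2$, with constant $C/r$.*

*Proof.* **Step 1: three entropies.** Let $k_1>k_2$ be rationals in $(-R,R)$, and put $k_0=(k_1+k_2)/2$. Apply Lemma 5 with base points $k_0,k_1,k_2$ and profiles
$$
p_0=\cosh(N_0(w-k_0)),\qquad p_1=(w-k_1)_+^3e^{Nw},\qquad p_2=(k_2-w)_+^3e^{-Nw}.
$$
Call the resulting pairs $(\eta_j,q_j)$. Then $c\le\eta_0\le C$. The entropy $\eta_1$ is positive exactly on $\{w>k_1\}$, and $\eta_2$ exactly on $\{w<k_2\}$.

Let $v=q_0/\eta_0$. By (4.1),
$$
\lambda_+-v\ge c(k_1-k_2)\ \text{ on }\{w\ge k_1\},\qquad
\lambda_+-v\le-c(k_1-k_2)\ \text{ on }\{w\le k_2\}.
$$
Taking $N$ large, depending on $k_1-k_2$, we obtain
$$
q_1-v\eta_1\ge s\,\frac{\eta_1}{\eta_0},\qquad q_2-v\eta_2\le-s\,\frac{\eta_2}{\eta_0},\qquad s=c'(k_1-k_2),\tag{4.2}
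$$
where $c'>0$ depends only on $\mathcal K$ and $P$.

By (c), there are Lipschitz functions $\Phi_j$ with $d\Phi_j=\eta_j(W)\,dx-q_j(W)\,dt$. For almost every $t_0\in(-r,r)$, the identities $\partial_x\Phi_j(t_0,\cdot)=\eta_j(W(t_0,\cdot))$ hold almost everywhere, for all rational $k_1,k_2$. Fix such a $t_0$.

Let $x_1<x_2$ be Lebesgue points of $w(t_0,\cdot)$ in $(-r,r)$ with
$$
w(t_0,x_1)>k_1>k_2>w(t_0,x_2).
$$
Let $\bar x=(x_1+x_2)/2$, and define
$$
Y_1=(\Phi_1(t_0,\bar x)-\Phi_1)_+,\qquad Y_2=(\Phi_2-\Phi_2(t_0,\bar x))_+.
$$
Then $Y_1(t_0,x_1)>0$ and $Y_2(t_0,x_2)>0$. At time $t_0$, the function $Y_1$ vanishes for $x\ge\bar x$, and $Y_2$ vanishes for $x\le\bar x$.

**Step 2: $Y_1Y_2=0$ on $[t_0,t_0+r]\times[-2r,2r]$.** The pairs $(\eta_1,q_1)$ and $(\eta_2,q_2)$ have disjoint supports, so $dY_1\wedge dY_2=0$ almost everywhere. Let $D$ be a triangle with base on $t=t_0$ and apex in the stated rectangle. Stokes' formula, which holds for Lipschitz functions by mollification, gives
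$$
\oint_{\partial D}Y_1\,dY_2=\oint_{\partial D}Y_2\,dY_1=0.
$$
Both integrands vanish on the base.

Since $|q_j|\le\eta_j$, each $\Phi_j$ is nondecreasing along every line of slope $\pm1$ traversed from left to right. So on the slanted sides, traversed in this direction, $Y_1\,dY_2\ge0$ and $Y_2\,dY_1\le0$. Both must therefore vanish there. Hence $Y_1Y_2$ is constant on these sides. It is zero at the base corners, and so at the apex.

**Step 3: a one-sided bound.** Use the bi-Lipschitz coordinates $(t,y)$, where $y=\Phi_0(t,x)$. Put $y_j=\Phi_0(t_0,x_j)$. The level curves of $\Phi_0$ have speed at most $1$. Hence $[t_0,t_0+r]\times[y_1,y_2]$ corresponds to a subset of the rectangle in Step 2.

In these coordinates, (4.2) reads
$$
(\partial_t+s\partial_y)\Phi_1\le0,\qquad(\partial_t-s\partial_y)\Phi_2\ge0\qquad\text{a.e.}
$$
By Fubini's theorem and continuity, the corresponding monotonicity holds along every line in these directions. Thus $Y_1>0$ on the line $y=y_1+s(t-t_0)$, and $Y_2>0$ on the line $y=y_2-s(t-t_0)$.

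By Step 2, these lines cannot meet by time $t_0+r$. Therefore
$$
2sr\le y_2-y_1\le C(x_2-x_1).
$$
Letting $k_j\to w(t_0,x_j)$, we conclude that for all Lebesgue points $x_1<x_2$,
$$
w(t_0,x_1)-w(t_0,x_2)\le C(x_2-x_1)/r.
$$

**Step 4: conclusion.** The reflection $(t,x)\mapsto(-t,-x)$ preserves (1.1) and (c), and gives the opposite one-sided bound. By symmetry the same bounds hold for $z$. So $|W_x|\le C/r$. Equation (1.1) then bounds $\mathbf U_t$ by $C/r$. Hence $\mathbf U$, and therefore $W$, is Lipschitz with constant $C/r$. ∎

**Corollary 7.** *Condition (b) implies (c). A weak solution satisfying either condition is locally Lipschitz.*

*Proof.* Under (b), the derivative of $W$ has no jump part. The chain rule [1, Theorem 3.96] then states that $\partial(\Psi\circ W)=\nabla\Psi(\tilde W)\,\partial W$ as measures, for $\Psi\in C^1$. Here $\tilde W$ is the approximate limit of $W$.

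Since $\mathbf U_w$ and $\mathbf U_z$ are linearly independent, (1.1) and (2.1) give (2.2) as identities between measures, with coefficients $\lambda_\pm(\tilde W)$. A second use of the chain rule gives (c). Now apply Proposition 6. ∎

## 5. Continuous entropy solutions have bounded variation

**Proposition 8.** *For each compact $\mathcal K\subset\mathcal S$ there is $\delta_0>0$ with the following property. Let $W:D\to\mathcal K$ be continuous on a triangle $D$, with oscillation at most $\delta_0$ and with $C^1$ restriction to the base. Suppose that $W$ satisfies (1.1) and the entropy inequality in the interior. Then $W\in BV(\operatorname{int}D)$.*

*Proof.* Let the base lie on $t=0$, and write $W_+=w$ and $W_-=z$. Let $\mathcal B=W_+(D)\times W_-(D)$. For small $\delta_0$, this rectangle lies in a fixed compact neighbourhood of $\mathcal K$ in $\mathcal S$. The constants $c,C$ and the $O(\cdot)$ terms below depend only on that neighbourhood. A constant $\Lambda\ge1$ will be chosen in Step 3.

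**Step 1: a smooth comparison function.** Let $0<\varepsilon<1$. By extension and mollification, choose smooth maps $W^\varepsilon:\mathbb R^2\to\mathcal B$ and $\lambda_\pm^\varepsilon:\mathbb R^2\to[-1,1]$, with bounded derivatives, such that
$$
|W^\varepsilon-W|\le\varepsilon,\qquad|\lambda_\pm^\varepsilon-\lambda_\pm(W)|\le\varepsilon\qquad\text{on }D.
$$

For $i\in\{+,-\}$, extend $W_i(0,\cdot)$ by constants and mollify its Jordan decomposition. This gives smooth nondecreasing functions $f_i^0,g_i^0$ with compactly supported derivatives, bounded independently of $\varepsilon$. Their difference takes values in $W_i(D)$ and is within $\varepsilon$ of $W_i$ on the base. With these data, solve on the whole line
$$
\begin{aligned}
\partial_tf_i+(\lambda_i^\varepsilon-\Lambda d_i)\partial_xf_i&=0,\\
\partial_tg_i+(\lambda_i^\varepsilon+\Lambda d_i)\partial_xg_i&=0,
\end{aligned}
\qquad d_i=W_i^\varepsilon-(f_i-g_i).\tag{5.1}
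$$
This is a diagonal hyperbolic system with smooth coefficients. It has a smooth local solution, which continues while its $C^1$ norm is bounded [17].

The functions $f_i,g_i$ keep their bounds and their monotonicity. The derivatives $\xi=\partial_xf_i\ge0$ and $\zeta=\partial_xg_i\ge0$ have compact support in $x$. Along their respective characteristics they satisfy
$$
\dot\xi\le L\xi+\Lambda\xi(\zeta-\xi),\qquad
\dot\zeta\le L\zeta+\Lambda\zeta(\xi-\zeta),
$$
where $L=\|\partial_x\lambda_i^\varepsilon\|_\infty+\Lambda\|\partial_xW_i^\varepsilon\|_\infty$. If $M$ exceeds their initial maxima, neither can be the first to reach $Me^{(L+1)t}$, since its quadratic term would then be nonpositive. So (5.1) has a global smooth solution.

Put $V_i=f_i-g_i$, $\omega_i=f_i+g_i$ and $j_i=\partial_x\omega_i$. Then $|\partial_xV_i|\le j_i$, and
$$
(\partial_t+\lambda_i^\varepsilon\partial_x)V_i=\Lambda d_i\,j_i,\qquad
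(\partial_t+\lambda_i^\varepsilon\partial_x)\omega_i=\Lambda d_i\,\partial_xV_i.\tag{5.2}
$$
Since $d_i=W_i^\varepsilon-V_i$ and $j_i\ge0$, the first equation shows that $V=(V_+,V_-)$ stays in $\mathcal B$. The quantities $|\omega_i|$ and $\int j_i\,dx$ are bounded independently of $\varepsilon$ and $t$. By (5.2),
$$
\sup_\varepsilon\iint_D|\nabla_{t,x}V|\,dx\,dt<\infty.\tag{5.3}
$$
It remains to show that $V\to W$ as $\varepsilon\to0$.

**Step 2: relative entropy.** Let $\delta=W-V$, so that $|\delta|\le2\delta_0$. Write $[\Psi]=\Psi(W)-\Psi(V)$, and define
$$
\mathcal E=[\eta_*]-\beta(V)\cdot[\mathbf U],\qquad \mathcal Q=[q_*]-\beta(V)\cdot[\mathbf F],
$$
$$
X_i=\partial_{W_i}\beta(V)\cdot[\mathbf U],\qquad Z_i=\partial_{W_i}\beta(V)\cdot[\mathbf F].
$$
The function $V$ is smooth, and $d\eta_*=\beta\cdot d\mathbf U$, $dq_*=\beta\cdot d\mathbf F$. So (1.1) and the entropy inequality give, in distributions,
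$$
\mathcal E_t+\mathcal Q_x\le-\sum_i(X_i\,\partial_tV_i+Z_i\,\partial_xV_i).\tag{5.4}
$$
By (2.1), (2.3) and Taylor's formula, with $e_i$ and $\lambda_i$ evaluated at $V$,
$$
\begin{aligned}
X_i&=e_i\delta_i+O(|\delta|^2),& Z_i&=\lambda_ie_i\delta_i+O(|\delta|^2),\\
\mathcal E&=\tfrac12\sum_i e_i\delta_i^2+O(|\delta|^3),&
\mathcal Q&=\tfrac12\sum_i\lambda_ie_i\delta_i^2+O(|\delta|^3).
\end{aligned}\tag{5.5}
$$
In particular, $\mathcal E\ge c|\delta|^2$ and $|\mathcal Q|\le\mathcal E$ when $\delta_0$ is small.

**Step 3: the weight.** Let $\alpha=\exp(\Lambda(\omega_+-\omega_-))$. By (5.2) and (5.4),
$$
(\alpha\mathcal E)_t+(\alpha\mathcal Q)_x\le\alpha(I_++I_-),
$$
where
$$
I_\pm=-\Lambda d_\pm X_\pm\, j_\pm
\pm\Lambda(\mathcal Q-\lambda_\pm^\varepsilon\mathcal E)\,j_\pm
+\big(\lambda_\pm^\varepsilon X_\pm-Z_\pm\pm\Lambda^2d_\pm\mathcal E\big)\partial_xV_\pm.
$$
We have $d_i=\delta_i+O(\varepsilon)$ and $\lambda_i^\varepsilon=\lambda_i(V)+O(|\delta|+\varepsilon)$. So (5.5) gives
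$$
\begin{aligned}
-d_\pm X_\pm&=-e_\pm\delta_\pm^2+O(|\delta|^3+\varepsilon),\\
\pm(\mathcal Q-\lambda_\pm^\varepsilon\mathcal E)&=-\tfrac12(\lambda_+-\lambda_-)e_\mp\delta_\mp^2+O(|\delta|^3+\varepsilon),\\
\lambda_\pm^\varepsilon X_\pm-Z_\pm&=O(|\delta|^2+\varepsilon),\\
d_\pm\mathcal E&=O(|\delta|^3+\varepsilon).
\end{aligned}
$$
The first two lines together control both components of $\delta$. Using $|\partial_xV_\pm|\le j_\pm$, we obtain
$$
I_\pm\le\Big[(-c\Lambda+C+C\Lambda^2\delta_0)|\delta|^2+C\Lambda^2\varepsilon\Big]j_\pm.
$$
Choose $\Lambda$ with $c\Lambda\ge C+1$, and then $\delta_0$ with $C\Lambda^2\delta_0\le1$. Both depend only on $\mathcal K$ and $P$. Then
$$
(\alpha\mathcal E)_t+(\alpha\mathcal Q)_x\le C\Lambda^2\varepsilon\,\alpha\,(j_++j_-).
$$

Integrate over $D\cap\{t\le\tau\}$. This is justified by a standard cutoff, since all the functions involved are continuous on $D$. The lateral boundary terms have the favourable sign because $|\mathcal Q|\le\mathcal E$. On the base, $\mathcal E=O(\varepsilon^2)$. The weight $\alpha$ lies between positive constants independent of $\varepsilon$. Hence
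$$
\int_{D\cap\{t=\tau\}}|W-V|^2\,dx\le C'\varepsilon,
$$
with $C'$ independent of $\varepsilon$ and $\tau$. So $V\to W$ in $L^2(D)$, and (5.3) gives $W\in BV$. ∎

## 6. Proofs of Theorems 1 and 2

**Lemma 9.** *Let $W:D^\circ\to\mathcal S$ be continuous, with $C^1$ restriction to the base. If $W$ is a locally Lipschitz solution in the interior of $D$, then $W\in C^1(D^\circ)$.*

*Proof.* Take a smaller triangle $D'\subset D^\circ$ on the same base line. By (L) there is a local $C^1$ solution on $D'$. By (U) it equals $W$ for as long as it exists. The set $W(D')$ is compact, and $W$ is Lipschitz on $D'$ away from the base. So (L) continues the solution to all of $D'$. ∎

A continuous $BV$ function has no jumps. Proposition 8, Corollary 7 and Lemma 9 therefore give:

$(\ast)$ *Under the hypotheses of Proposition 8, $W\in C^1(D^\circ)$.*

### Proof of Theorem 2

Suppose that $W$ is shock-free in a neighbourhood $O$ of the first singular point $(T,x_*)$. For small $r>0$, the solution is $C^1$ near the compact segment $\{T-r\}\times[x_*-r,x_*+r]$. A slightly longer segment is the base of a triangle $D\subset O$ that carries $C^1$ data and contains $(T,x_*)$ in its interior.

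In case (a), take $D$ so small that the oscillation of $W$ is at most $\delta_0$, and apply $(\ast)$. In cases (b) and (c), apply Corollary 7 and Lemma 9. In each case $W$ is $C^1$ near $(T,x_*)$, a contradiction. ∎

### Completion of the proof of Theorem 1

Section 3 proved that (i) and (ii) are equivalent. A $C^1$ solution satisfies (a), (b) and (c), and is unique by (U). It remains to show that a global shock-free weak solution is $C^1$.

*Case (a).* Fix a triangle $D_1$ based at $t=0$, and let $\mathcal K=W(D_1)$. By uniform continuity, there is $r>0$ such that $W$ has oscillation at most $\delta_0$ on every subtriangle of height at most $r$.

Suppose that $W(t_0,\cdot)$ is $C^1$ on the section of $D_1^\circ$ at time $t_0$. Each point of $D_1^\circ\cap\{t_0\le t<t_0+r\}$ lies in $D^\circ$ for such a subtriangle $D$ with base in that section. By $(\ast)$, $W$ is $C^1$ on this set. Induction in steps of $r/2$ gives $W\in C^1(D_1^\circ)$, and $D_1$ is arbitrary.

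*Cases (b) and (c).* By Corollary 7, $W$ satisfies (c) and is locally Lipschitz for $t>0$. By Lemma 9 it suffices to prove continuity at $t=0$.

Suppose that $w_0\le k_1$ on the base of a triangle $D$. Take the pair $(\eta_1,q_1)$ of Section 4, for a compact set containing $W(D)$. Since $|q_1|\le\eta_1$, the integral of $\eta_1(W)$ over the time sections of $D$ is nonincreasing. It tends to $0$ as $t\downarrow0$, so it vanishes. Hence $w\le k_1$ in $D$.

The pair $(\eta_2,q_2)$ gives the corresponding lower bound, and symmetry gives both bounds for $z$. Applied on small triangles, these bounds prove continuity at $t=0$. ∎

## 7. Proof of Theorem 4

Here $\theta$ is constant, $h=\frac{\sigma}{1+\sigma^2}\log\rho$, and $\mathcal S=\mathbb R^2$. Take $u_0=0$. Put $h_0=0$ for $x\le0$, and
$$
h_0(x)=-\xi^2\quad\text{at}\quad x=\int_0^\xi e^{\sigma s^2}\,ds,\qquad \xi\ge0.
$$
For $x>0$ we have $w_0'=-z_0'=-2\xi e^{-\sigma\xi^2}<0$. The density $\rho_0$ is positive and bounded in $C^1$, and it tends to $0$ as $x\to+\infty$.

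We first construct the solution on the right. On the sector $0\le\xi\le\zeta$, set $w=-\xi^2$ and $z=\zeta^2$, so that $\phi=(\zeta^2-\xi^2)/2$. Define
$$
\mathbf e_\pm=(\cosh(\phi\pm\theta),\sinh(\phi\pm\theta)),\qquad
J=\exp\frac{(\xi^2+\zeta^2)\cosh2\theta-2\xi\zeta}{2\sinh2\theta}\ge1.
$$
Since $\partial_\phi\mathbf e_\pm=\pm(\mathbf e_\pm\cosh2\theta-\mathbf e_\mp)/\sinh2\theta$, we have
$$
\partial_\xi(J\mathbf e_+)=\frac{J(\xi\mathbf e_--\zeta\mathbf e_+)}{\sinh2\theta}=-\partial_\zeta(J\mathbf e_-).
$$
So there is a smooth map $(\xi,\zeta)\mapsto(t,x)$, vanishing at the origin, with
$$
d(t,x)=\frac{J}{2\sinh\theta}(\mathbf e_+\,d\zeta-\mathbf e_-\,d\xi).\tag{7.1}
$$
On the diagonal $\xi=\zeta$ it gives $t=0$ and $dx=e^{\sigma\xi^2}d\xi$, which matches the data.

For fixed $\xi$, the time $t$ increases from $0$ to $\infty$ with $\zeta$. For fixed $t$,
$$
\frac{\partial x}{\partial\xi}=\frac{Jc_-(\lambda_+-\lambda_-)}{2\sinh\theta}>0,\qquad x\ge\int_0^\xi e^{\sigma s^2}ds-t.
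$$
The map is therefore a diffeomorphism onto $\Sigma=\{t\ge0,\ x\ge\chi(t)\}$, where $\chi$ is the image of $\xi=0$. By (7.1), $w$ is constant in the direction $\mathbf e_+$ and $z$ in the direction $\mathbf e_-$. We have thus obtained a smooth solution of (2.2) on $\Sigma$, and $\chi$ is its $\lambda_+$-characteristic from the origin.

Now let $W$ be the local $C^1$ solution of the full Cauchy problem on a triangle centred at the origin. Characteristics of the explicit solution, traced backward, stay in $\Sigma$. So the argument for (U) shows that $W$ equals the explicit solution wherever both are defined. To the left of $\chi$ we have $w\equiv0$. Thus $w_x$ stays bounded on the triangle.

The values of $W$ stay in a compact subset of $\mathcal S=\mathbb R^2$ by (2.2). Since $z_0'\ge0$, estimate (3.4) gives $0\le B\le M$, so $z_x$ also stays bounded. By (L) the solution exists on the whole triangle. The triangle is arbitrary, so the solution is global. ∎

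In this example (H0) and (H2) hold, and only (H1) fails.
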